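\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\s}{\mathfrak{s}}

\title[Compact Hodge-Riemann balanced manifolds]{Compact Hodge-Riemann balanced manifolds: rigidity and non-K\"ahler examples}
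\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{balanced, Hodge-Riemann, solvmanifold, lattice, modification}
\subjclass[2020]{Primary: 53C55; Secondary: 32J27, 22E25, 22E40}

\begin{document}

\begin{abstract}
We prove that a compact quotient of any connected Lie group by a lattice, with an invariant complex structure, carries a balanced metric of Hodge-Riemann type only if it is K\"ahler. The metric is not assumed to be invariant, and on solvmanifolds the complex structure need not be invariant either. This extends a theorem of Fino and Mainenti and settles the case of nilmanifolds, which they left open. We then construct compact non-K\"ahler Hodge-Riemann balanced manifolds in every complex dimension $n\ge4$, the optimal range. They arise by modifying an arbitrary compact K\"ahler manifold over one point.
\end{abstract}

\maketitle

\section{Introduction}

Chen and Wentworth \cite{CW} showed that the non-abelian Hodge correspondence survives on compact complex manifolds carrying what they call a balanced metric of Hodge-Riemann type. A Hermitian metric with fundamental form $F$, on a complex manifold $X$ of complex dimension $n$, is \textit{balanced} when $F^{n-1}$ is closed. It is of \textit{Hodge-Riemann type} when moreover
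$$
\frac{F^{n-1}}{(n-1)!}=\omega\wedge\Omega,
$$
where $\omega$ is a positive definite $(1,1)$-form and $\Omega$ is a closed $(n-2,n-2)$-form satisfying, at each point, the Hodge-Riemann bilinear relations on $2$-forms. The triple $(F,\omega,\Omega)$ is then a \textit{Hodge-Riemann balanced structure}.

The existence problem outside the K\"ahler setting was taken up by Fino and Mainenti \cite{FM}. They observed that $\Omega$ is an $(n-2)$-K\"ahler form, so that $X$ is K\"ahler if $n=3$. They then considered compact quotients $\Gamma\backslash G$ of Lie groups by lattices, with an invariant complex structure $J$. By \cite[Thm.~2]{FM}, a Hodge-Riemann balanced quotient is K\"ahler if $G$ is complex, if it is almost abelian, or if its Lie algebra $\g$ has a $J$-invariant abelian ideal of codimension two. Under the further hypothesis that the balanced metric is invariant, the same holds if $G$ is nilpotent, if $J$ is abelian, or if $[\g,\g]$ is not $J$-invariant. Non-invariant metrics on nilmanifolds were left open. Finally, they found a non-K\"ahler example, which is not compact.

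More recent results on $p$-K\"ahler structures give further obstructions, for classes of reductive groups and of fibrations \cite{FGM} and for almost abelian Lie algebras \cite{MM}. This route cannot cover all groups, since some non-K\"ahler nilmanifolds are $(n-2)$-K\"ahler \cite{AB91}. Two questions therefore remain.

\smallskip
\noindent\textbf{Question 1.} Can a non-K\"ahler compact quotient $\Gamma\backslash G$, with an invariant complex structure, be Hodge-Riemann balanced?

\smallskip
\noindent\textbf{Question 2.} Is there any compact non-K\"ahler Hodge-Riemann balanced manifold?

\smallskip
We answer both. The first answer is negative, with no hypothesis on the group or on the forms $F,\omega,\Omega$.

\begin{theoremintro}\label{thmLie}
Let $X=\Gamma\backslash G$ be a compact quotient of a connected Lie group by a lattice, endowed with an invariant complex structure. The following are equivalent:
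\begin{enumerate}[label=(\roman*)]
\item $X$ admits a Hodge-Riemann balanced structure, invariant or not;
\item $X$ is K\"ahler;
\item $G$ is solvable and $X$ is a finite unramified quotient of a complex torus.
\end{enumerate}
\end{theoremintro}

The Hodge-Riemann condition is not convex \cite[Rem.~2.6]{CW}, so averaging does not reduce Theorem \ref{thmLie} to a statement on Lie algebras. We work instead on the manifold, with flat bundles and the Albanese map. In the solvable case this method uses only the homotopy type of $X$.

\begin{theoremintro}\label{thmAsph}
Let $X$ be a compact aspherical complex manifold with virtually polycyclic fundamental group, for instance a solvmanifold with an arbitrary complex structure. If $X$ is Hodge-Riemann balanced, then it is a finite unramified quotient of a complex torus, and in particular it is K\"ahler. If moreover $\pi_1(X)$ is nilpotent, then $X$ is a complex torus.
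\end{theoremintro}

For K\"ahler $X$, this description is due to Hasegawa \cite{Ha} and Arapura \cite{Ar} for solvmanifolds and to Baues and Cort\'es \cite{BC} in general, building on \cite{AN}. Kasuya \cite{Ka} proved that a solvmanifold is K\"ahler as soon as it satisfies a strong form of the Hodge decomposition with coefficients in flat line bundles. In our situation such a decomposition is available only in degree one, and we show that this is enough.

In view of these results one could expect a negative answer to Question 2 as well. The opposite is true.

\begin{theoremintro}\label{thmEx}
Let $M$ be a compact K\"ahler manifold of complex dimension $n\ge4$ and let $p\in M$. There are a compact complex manifold $X$ and a modification $X\to M$, biholomorphic over $M\setminus\{p\}$, such that $X$ is Hodge-Riemann balanced and admits no K\"ahler metric.
\end{theoremintro}

To our knowledge these are the first compact non-K\"ahler examples. The bound $n\geq 4$ is sharp, by \cite[Thm.~1]{FM}. The manifold $X$ is a higher-dimensional version of Hironaka's threefold \cite{Hi}. The closest earlier result is by Alessandrini and Bassanelli, who built a non-K\"ahler modification of a K\"ahler manifold which is $k$-K\"ahler for all $k>1$; see \cite{AB92} and \cite[\S7]{Al}. Here we need in addition the bilinear relations on $(1,1)$-forms and the factorization of $F^{n-1}$.

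The paper is structured as follows. Section \ref{secHR} collects the definitions and the results of \cite{CW} that we use. In Section \ref{secHodge} we develop Hodge theory in degree one on Hodge-Riemann balanced manifolds and draw some obstructions from it. These are applied in Section \ref{secLie} to prove Theorems \ref{thmAsph} and \ref{thmLie}. Section \ref{secEx}, which depends only on Section \ref{secHR}, contains the proof of Theorem \ref{thmEx}.

\section{Hodge-Riemann balanced structures}\label{secHR}

All manifolds are connected, and $X$ has complex dimension $n\ge2$. We use \cite[Def.~2.7]{CW} in the equivalent form given in \cite[Prop.~3.1]{FM}.

\begin{definition}\label{defHR}
A \textit{Hodge-Riemann balanced structure} on $X$ consists of positive definite $(1,1)$-forms $F,\omega$ and a closed real $(n-2,n-2)$-form $\Omega$ such that
$$
\Phi\coloneqq\frac{F^{n-1}}{(n-1)!}=\omega\wedge\Omega
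$$
is closed and, at every point,
\begin{align}
\alpha\wedge\bar\alpha\wedge\Omega&>0&&\text{for }0\ne\alpha\in\Lambda^{2,0},\label{HR1}\\
\alpha\wedge\bar\alpha\wedge\Omega&<0&&\text{for }0\ne\alpha\in\Lambda^{1,1}\text{ with }\alpha\wedge\Phi=0.\label{HR2}
\end{align}
A $2$-form $\alpha$ is \textit{primitive} if $\alpha\wedge\Phi=0$.
\end{definition}

A K\"ahler form $F$ gives such a structure, with $\omega=F$ and $\Omega=F^{n-2}/(n-1)!$. Hodge-Riemann balanced structures pull back to finite unramified covers.

To construct examples it is convenient to take $\Omega$ and $\Phi$ as the unknowns. Call a pair $(\Omega,\Phi)$ of real forms of bidegrees $(n-2,n-2)$ and $(n-1,n-1)$ on a complex vector space \textit{admissible} if the following hold: the map $\Omega\wedge\cdot\colon\Lambda^{1,1}\to\Lambda^{n-1,n-1}$ is bijective, both $\Phi$ and its preimage $\omega$ are positive definite, and \eqref{HR1}, \eqref{HR2} are satisfied.

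\begin{lemma}\label{lemOpen}
Admissibility is an open condition, and $(\eta^{n-2},\eta^{n-1})$ is admissible for every positive definite $(1,1)$-form $\eta$. If $\Omega$ and $\Phi$ are closed forms on $X$ which are admissible at each point, then $X$ is Hodge-Riemann balanced.
\end{lemma}

\begin{proof}
Bijectivity and definiteness are open conditions, and both $\omega$ and the hyperplane of primitive $(1,1)$-forms vary continuously with the pair. The claim on $\eta$ is the classical Lefschetz and Hodge-Riemann theorem for a Hermitian vector space. On $X$, the form $\omega$ is smooth, and by \cite{Mi} there is a unique Hermitian metric $F$ with $F^{n-1}=(n-1)!\,\Phi$.
\end{proof}

Let now $(E,D)$ be a flat complex vector bundle on $X$. A Hermitian metric $h$ on $E$ splits $D=\nabla+\Psi$ into a unitary connection and a $1$-form with self-adjoint values. We write $\varphi=\Psi^{1,0}$, so that $\Psi=\varphi+\varphi^*$. Given a Riemannian metric on $X$, one calls $h$ \textit{harmonic} if the corresponding equivariant map from the universal cover $\tilde X$ to the symmetric space of Hermitian products on a fibre is harmonic.

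\begin{theorem}\label{thmCW}
Let $X$ be compact and $(E,D)$ irreducible.
\begin{enumerate}[label=(\roman*)]
\item {\upshape\cite{Co}} For each Riemannian metric on $X$ there is a harmonic metric $h$, unique up to a positive constant.
\item {\upshape\cite[\S\S4--5]{CW}} For a balanced metric $F$, the metric $h$ is harmonic if and only if $\nabla^{0,1}\varphi\wedge F^{n-1}=0$.
\item {\upshape\cite[proof of Thm.~5.1]{CW}} If $F$ is of Hodge-Riemann type and $h$ is harmonic, then $\nabla^{0,1}\varphi=0$ and $\varphi\wedge\varphi=0$.
\end{enumerate}
\end{theorem}

\section{Hodge theory in degree one and obstructions}\label{secHodge}

In this section $X$ is compact and carries a Hodge-Riemann balanced structure. We first show that Simpson's comparison of de Rham and Dolbeault cohomology \cite[\S2]{Si} holds in degree one, for coefficients of rank one (Proposition \ref{propHodge}). The bilinear relations take the place of the K\"ahler identities in higher degree. The consequences we need are Corollary \ref{corHodge} and Lemma \ref{lemInj}.

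\medskip
Let $L$ be a flat unitary line bundle, with connection $\del+\delbar$, and let $\vartheta$ be a closed $(1,0)$-form. On $L$-valued forms define
$$
D'=\del+\bar\vartheta\wedge\cdot\,,\qquad D''=\delbar+\vartheta\wedge\cdot\,,\qquad D=D'+D''.
$$
Then $(D')^2=(D'')^2=D'D''+D''D'=0$. Let $H^1(D)$ and $H^1(D'')$ be the first cohomology groups of $D$ and $D''$, and let $\mathcal H$ be the space of $L$-valued $1$-forms killed by both $D'$ and $D''$.

\begin{proposition}\label{propHodge}
The natural maps $\mathcal H\to H^1(D)$ and $\mathcal H\to H^1(D'')$ are isomorphisms.
\end{proposition}

\begin{proof}
Let $\tau$ act as $(-1)^q$ on forms of bidegree $(p,q)$. For $\Theta=\Omega$ or $\Theta=\Phi$, set
$$
\QQ_\Theta(\alpha,\beta)=\int_X\alpha\wedge\overline{\tau\beta}\wedge\Theta,
$$
where $L\otimes\bar L$ is trivialized by the metric. On $1$-forms, $i\QQ_\Phi$ is the $L^2$ product of $F$. By \eqref{HR1} and \eqref{HR2}, $\QQ_\Omega$ is positive definite on primitive $2$-forms.

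The form $\Theta$ is both $\del$-closed and $\delbar$-closed. Moreover $(\del-\bar\vartheta)\tau=\tau D'$ and $(\delbar-\vartheta)\tau=-\tau D''$. Hence Stokes' theorem gives, for $\alpha$ of degree $k$,
\begin{equation}\label{parts}
\begin{aligned}
\QQ_\Theta(D''\alpha,\beta)&=-(-1)^k\QQ_\Theta(\alpha,D'\beta),\\
\QQ_\Theta(D'\alpha,\beta)&=(-1)^k\QQ_\Theta(\alpha,D''\beta).
\end{aligned}
\end{equation}
Take $\Theta=\Phi$, $k=1$ and $\beta$ a section of $L$. We find that a $1$-form $\alpha$ is orthogonal to the image of $D''$ if and only if $D'\alpha$ is primitive, and that it is orthogonal to the image of $D$ if and only if $(D''-D')\alpha$ is primitive. In particular $\mathcal H$ is orthogonal to both images, so the two maps are injective.

The operators $D^*D$ and $(D'')^*D''$ on sections of $L$ are elliptic. Therefore each class in $H^1(D)$, respectively $H^1(D'')$, has a representative $\alpha$ orthogonal to the image of $D$, respectively $D''$. In the first case $D''\alpha=-D'\alpha$, and in the second $D''\alpha=0$. In both cases it follows that $D'\alpha$ is primitive and that $D''D'\alpha=0$. By \eqref{parts},
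$$
\QQ_\Omega(D'\alpha,D'\alpha)=-\QQ_\Omega(\alpha,D''D'\alpha)=0.
$$
Thus $D'\alpha=0$, and $\alpha\in\mathcal H$.
\end{proof}

For a character $\chi\colon\pi_1(X)\to\C^*$, we denote by $\C_\chi$ the associated local system, and we put $\chi_t=\chi\,|\chi|^{t-1}$ for $t>0$.

\begin{corollary}\label{corHodge}
On a compact Hodge-Riemann balanced manifold $X$:
\begin{enumerate}[label=(\roman*)]
\item\label{c1} every class in $H^1(X,\C)$ is represented by a unique sum of a closed $(1,0)$-form and a closed $(0,1)$-form;
\item\label{c2} every exact real $(1,1)$-form equals $i\del\delbar f$ for some real function $f$;
\item\label{c3} for every character $\chi$, the dimension of $H^1(X,\C_{\chi_t})$ does not depend on $t>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
For $L$ trivial and $\vartheta=0$, the space $\mathcal H$ consists of the $1$-forms whose two components are closed. This gives \ref{c1}.

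An exact real $(1,1)$-form can be written as $d(\gamma+\bar\gamma)$, with $\gamma$ a $\delbar$-closed $(0,1)$-form. By Proposition \ref{propHodge}, $\gamma-\delbar u$ is closed for some function $u$. Hence $d(\gamma+\bar\gamma)=\del\delbar(u-\bar u)$, which proves \ref{c2}.

For \ref{c3}, let $L$ have monodromy $\chi/|\chi|$. By \ref{c1} we can choose $\vartheta$ so that $\del+\delbar+t(\vartheta+\bar\vartheta)$ has monodromy $\chi_t$ for all $t$. By Proposition \ref{propHodge}, $H^1(X,\C_{\chi_t})\cong H^1(\delbar+t\vartheta)$. Multiplying $(p,q)$-forms by $t^p$ conjugates $\delbar+\vartheta$ to $\delbar+t\vartheta$, and the claim follows.
\end{proof}

By \ref{c1}, integration of closed $(1,0)$-forms defines, as in the K\"ahler case, a holomorphic \textit{Albanese map} $a\colon X\to T$. Here $T$ is a complex torus of real dimension $b_1(X)$, and $a$ identifies $H_1(X,\Z)/\text{torsion}$ with $\pi_1(T)$.

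\begin{lemma}\label{lemInj}
If $a$ is surjective, then $a^*\colon H^2(T,\R)\to H^2(X,\R)$ is injective.
\end{lemma}

\begin{proof}
Let $\mu$ be a real $2$-form on $T$ with constant coefficients, such that $a^*\mu$ is exact. The form $\beta=a^*\mu^{2,0}$ is closed, so
$$
\int_X\beta\wedge\bar\beta\wedge\Omega=\int_Xa^*\mu\wedge\bar\beta\wedge\Omega=0.
$$
By \eqref{HR1} we get $\beta=0$. Since $a$ is a submersion at some point, $\mu$ has type $(1,1)$. By Corollary \ref{corHodge}\ref{c2}, $a^*\mu=i\del\delbar f$.

The critical values of $a$ form a proper analytic subset of $T$. Over its complement $T^\circ$, the map $a$ is a smooth fibre bundle; let $m\geq1$ be the number of connected components of a fibre. On each component $f$ is pluriharmonic, hence constant. Let $g(y)$ be the sum of these $m$ constants over $y\in T^\circ$. The function $g$ is bounded, and computing with local holomorphic sections of $a$ we see that $i\del\delbar g=m\mu$ on $T^\circ$.

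If $u$ is a local potential of $\mu$ near any point of $T$, then $g-mu$ is bounded and pluriharmonic outside a proper analytic subset, so it extends as a pluriharmonic function. Thus $g$ extends smoothly to $T$, and $\mu$ is exact. Having constant coefficients, it vanishes.
\end{proof}

\section{Solvmanifolds and compact quotients of Lie groups}\label{secLie}

We begin with a topological statement, Proposition \ref{propPoly}, from which Theorem \ref{thmAsph} follows quickly. We then turn to quotients $\Gamma\backslash G$. Non-compact simple factors of $G$ are excluded in Proposition \ref{propNoncpt}, by means of harmonic metrics. Compact simple factors are excluded in Proposition \ref{propCpt}, by looking at the fibres of the Albanese map. This reduces Theorem \ref{thmLie} to Theorem \ref{thmAsph}.

\medskip
The use of characters and of Kronecker's theorem in the next proof comes from the theory of solvable K\"ahler groups \cite{AN}.

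\begin{proposition}\label{propPoly}
Let $X$ be a compact Hodge-Riemann balanced manifold such that $\pi_1(X)$ is virtually polycyclic and $H^*(\tilde X,\R)$ is finite dimensional. Then some finite unramified cover of $X$ has free abelian fundamental group and surjective Albanese map.
\end{proposition}

\begin{proof}
A polycyclic group has a torsion-free subgroup of finite index which is an extension of a free abelian group by a nilpotent one \cite[Ch.~1--2]{Se}. This property passes to subgroups, and first Betti numbers of subgroups are bounded by the Hirsch length. After passing to a finite cover, we may thus assume that $\Gamma=\pi_1(X)$ has this property and that no finite cover of $X$ has larger first Betti number.

Let $a\colon X\to T$ be the Albanese map, $\Lambda=\pi_1(T)\cong\Z^b$, and $N=\ker(\Gamma\to\Lambda)$. Every homomorphism from $\Gamma$ to a free abelian group kills $N$. Hence $N$ is nilpotent, and it is also finitely generated and torsion-free.

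\smallskip
\textit{Step 1: $a$ is surjective.} We may assume $b>0$. Put $\hat X=N\backslash\tilde X$. As $N$ is the fundamental group of a compact nilmanifold, the spectral sequence of the covering $\tilde X\to\hat X$ shows that $H^*(\hat X,\R)$ is finite dimensional. The spectral sequence of the covering $\hat X\to X$, with coefficients in the group ring $\R[\Lambda]$, therefore reads
$$
E_2^{r,s}=H^r\big(\Lambda,H^s(\hat X,\R)\otimes\R[\Lambda]\big)\Longrightarrow H^{r+s}(X,\R[\Lambda]).
$$
The coefficient modules are free of finite rank over $\R[\Lambda]$. So $E_2^{r,s}=0$ for $r\ne b$, while $E_2^{b,0}=H^b(T,\R[\Lambda])\cong\R$. It follows that the edge map
$$
a^*\colon H^b(T,\R[\Lambda])\to H^b(X,\R[\Lambda])
$$
is non-zero. A torus minus a point has the homotopy type of a complex of dimension $b-1$, so $a$ cannot omit a point.

\smallskip
\textit{Step 2: $\Lambda$ acts unipotently on $V=\operatorname{Hom}(N,\C)$.} If $\chi$ is a non-trivial character of $\Lambda$, then $H^*(\Lambda,\C_\chi)=0$, and the Hochschild-Serre sequence gives
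$$
H^1(X,\C_\chi)=H^1(\Gamma,\C_\chi)\cong(V\otimes\C_\chi)^\Lambda.
$$
Thus the set $\Sigma$ of non-trivial characters of $\Lambda$ with $H^1(X,\C_\chi)\neq0$ consists of the inverses of the non-trivial eigencharacters of $V$. In particular it is finite.

If some $\chi\in\Sigma$ were not unitary, Corollary \ref{corHodge}\ref{c3} would place the infinitely many characters $\chi_t$ in $\Sigma$. So all eigenvalues of the elements of $\Lambda$ on $V$ have modulus one. Since $\Lambda$ preserves the lattice $\operatorname{Hom}(N,\Z)$, they are roots of unity, by Kronecker's theorem. Hence each $\chi\in\Sigma$ has finite order. The cyclic cover defined by such a $\chi$ would have first Betti number at least $b+\dim H^1(X,\C_\chi)>b$, against our choice of $X$. Therefore $\Sigma$ is empty.

\smallskip
\textit{Step 3: $N$ is trivial.} Otherwise $V\ne0$, and Step 2 gives $V^\Lambda\ne0$. In the exact sequence
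$$
H^1(\Lambda,\C)\to H^1(\Gamma,\C)\to V^\Lambda\to H^2(\Lambda,\C)\to H^2(\Gamma,\C)
$$
the first map is bijective, so the last one has a non-zero kernel. Then $a^*\colon H^2(T,\C)\to H^2(X,\C)$ is not injective. This contradicts Step 1 and Lemma \ref{lemInj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAsph}]
Suppose first that $\pi_1(X)$ is free abelian; we argue as in the K\"ahler case, cf.\ \cite{BC}. The Albanese map $a\colon X\to T$ is a homotopy equivalence. So $T$ has complex dimension $n$, and $a$ has degree one and is a modification. Let $R$ be the zero divisor of its Jacobian. By Zariski's main theorem $a(R)$ has codimension at least two, so $a_*[R]=0$ in $H_{2n-2}(T,\R)$. Hence $R$ is homologous to zero and $\int_R\Phi=0$. Since $\Phi$ is positive, $R$ is empty, and $a$ is a biholomorphism.

In general, Proposition \ref{propPoly} shows that a finite cover of $X$ is a complex torus. We can take this cover to be Galois, and averaging a K\"ahler form over the covering group we obtain one on $X$. Finally, $\pi_1(X)$ is torsion-free, and a torsion-free nilpotent group which is virtually abelian is abelian. So the first paragraph applies directly to $X$ when $\pi_1(X)$ is nilpotent.
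\end{proof}

For the rest of the section, $G$ is a simply connected Lie group with Lie algebra $\g$ and a left-invariant complex structure $J$, and $X=\Gamma\backslash G$ is a compact quotient with a Hodge-Riemann balanced structure $(F,\omega,\Omega)$. A tensor on $X$ is \textit{invariant} if its lift to $G$ is left-invariant.

\begin{lemma}\label{lemSym}
The manifold $X$ has an invariant balanced metric $F_0$. Every invariant real $(1,1)$-form which is exact on $X$ vanishes. In particular, the canonical bundle $K_X$ has a flat Hermitian metric.
\end{lemma}

\begin{proof}
We use the symmetrization of \cite{Be,FG}. Given a form on $X$, evaluate it on invariant vector fields and integrate against the probability measure induced by the bi-invariant volume of $G$. This defines a projection $\mathcal S$ onto invariant forms, which commutes with $d$ and preserves bidegrees and positivity. By \cite{Mi}, $\mathcal S\Phi=F_0^{n-1}/(n-1)!$ for an invariant balanced metric $F_0$.

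If $\mu$ is an invariant exact real $(1,1)$-form, then $\mu=i\del\delbar f$ by Corollary \ref{corHodge}\ref{c2}. Hence $\mu=\mathcal S\mu=i\del\delbar\mathcal Sf=0$.

Finally, give $K_X$ the metric for which a non-zero invariant $(n,0)$-form has length one. In this smooth trivialization the Chern connection is an invariant $1$-form. So the curvature is an invariant exact $(1,1)$-form, and it vanishes.
\end{proof}

The next argument is modelled on Simpson's proof that rigid local systems come from variations of Hodge structure \cite[\S4]{Si}; compare also \cite{CT}. The rigidity we use is that of a homomorphism of Lie algebras, so nothing is required of $\Gamma$.

\begin{proposition}\label{propNoncpt}
The Lie algebra $\g$ has no non-compact simple quotient.
\end{proposition}

\begin{proof}
Suppose that $\rho\colon\g\to\s$ is a surjection onto a non-compact simple Lie algebra. Let $\mathcal B$ be the Killing form of $\s$, let $S$ be its adjoint group and $\mathcal D$ its symmetric space. We also write $\rho$ for the induced homomorphism $G\to S$.

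\smallskip
\textit{Step 1: an invariant harmonic map.} For $o\in\mathcal D$, let $u_o\colon G\to\mathcal D$ be the map $g\mapsto\rho(g)o$. It is $G$-equivariant, so $|du_o|^2$, computed with $F_0$, is a constant $e(o)$. Fix a base point $o_0$, with Cartan decomposition $\s=\mathfrak k_0\oplus\mathfrak p_0$ and norm $|x|^2=\mathcal B(x_{\mathfrak p_0},x_{\mathfrak p_0})-\mathcal B(x_{\mathfrak k_0},x_{\mathfrak k_0})$. If $v_1,\dots,v_{2n}$ is an orthonormal basis of $\g$ and $s\in S$, then
$$
e(so_0)=\sum_j\big|(s^{-1}\rho(v_j))_{\mathfrak p_0}\big|^2=\frac12\sum_j\Big(|s^{-1}\rho(v_j)|^2+\mathcal B(\rho(v_j),\rho(v_j))\Big).
$$
The vectors $\rho(v_j)$ span $\s$, and $S$ is closed in $\operatorname{End}(\s)$. So $e$ is a proper function, and it has a minimum point $o$.

The tension field of $u_o$ is $G$-equivariant, hence determined by its value $w\in T_o\mathcal D$ at the identity. Moving $o$ in the direction $w$ gives a variation of $u_o$ through $\Gamma$-equivariant maps, whose variation field is the tension field. The first variation of the energy on $X$ is $-|w|^2\operatorname{vol}(X)$. By minimality $w=0$, so $u_o$ is harmonic for $F_0$.

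\smallskip
\textit{Step 2: a circle of homomorphisms.} Let $\s=\mathfrak k\oplus\mathfrak p$ be the Cartan decomposition at $o$, and write $\rho=\alpha+\Psi$ with $\alpha\colon\g\to\mathfrak k$ and $\Psi\colon\g\to\mathfrak p$. Let $V$ be a simple ideal of $\s\otimes\C$. It is a faithful irreducible representation of $\s$, and it has a Hermitian product for which $\mathfrak k$ acts by skew-adjoint and $\mathfrak p$ by self-adjoint operators.

The flat bundle $E=\Gamma\backslash(G\times V)$ is smoothly isomorphic to $X\times V$, with connection $D=d+\rho$, where $\rho$ is viewed as an invariant $1$-form. It is irreducible. Indeed, the closure of $\rho(\Gamma)$ has finite covolume in $S$, so by Borel's density theorem \cite[Ch.~V]{Ra} every $\Gamma$-invariant subspace of $V$ is $S$-invariant.

Let $h_0$ be the constant metric on $X\times V$. It corresponds to the composition of $u_o$ with the totally geodesic map from $\mathcal D$ to the space of Hermitian products on $V$. So $h_0$ is harmonic for $F_0$, and it splits $D$ as $\nabla+\Psi$ with $\nabla=d+\alpha$.

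Now let $h$ be a harmonic metric for $F$. By Theorem \ref{thmCW}(iii) and (ii), it is harmonic for every balanced metric, in particular for $F_0$. By uniqueness it is a constant multiple of $h_0$. Therefore $\varphi=\Psi^{1,0}$ satisfies $\nabla^{0,1}\varphi=0$ and $\varphi\wedge\varphi=0$.

Flatness of $D$ means that $\nabla\Psi=0$ and $\nabla^2+\Psi\wedge\Psi=0$. Comparing bidegrees, we get $\nabla\varphi=\nabla\varphi^*=0$ and $\nabla^2+\varphi\wedge\varphi^*+\varphi^*\wedge\varphi=0$. So $\nabla+e^{it}\varphi+e^{-it}\varphi^*$ is flat for all $t\in\R$. Since $V$ is faithful, this says that
$$
\rho_t=\alpha+\cos t\;\Psi+\sin t\;\Psi\circ J\colon\g\to\s
$$
is a homomorphism of Lie algebras for all $t$.

\smallskip
\textit{Step 3: the contradiction.} For small $t$ the map $\rho_t$ is surjective. Its kernel then contains the radical of $\g$ and varies continuously with $t$. A semisimple Lie algebra has finitely many ideals, so $\ker\rho_t=\ker\rho$. Hence $\rho_t=\phi_t\circ\rho$ for a smooth path $\phi_t$ of automorphisms of $\s$, with $\phi_0=\operatorname{id}$. All derivations of $\s$ are inner, so differentiating at $t=0$ we find $z\in\s$ with
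$$
\Psi(Jv)=[z,\rho(v)],\qquad v\in\g.
$$
Consider the invariant $1$-form $\zeta=\mathcal B(z,\rho(\cdot))$. As $\mathfrak k$ and $\mathfrak p$ are $\mathcal B$-orthogonal,
$$
d\zeta(v,Jv)=-\mathcal B([z,\rho(v)],\rho(Jv))=-\mathcal B(\Psi(Jv),\Psi(Jv)).
$$
The form $\mathcal B$ is positive definite on $\mathfrak p\neq0$, and $\Psi$ is onto. So $(d\zeta)^{1,1}$ is negative semi-definite and non-zero. Then $\int_Xd\zeta\wedge\Phi<0$, contradicting Stokes' theorem.
\end{proof}

\begin{proposition}\label{propCpt}
The group $G$ is solvable.
\end{proposition}

\begin{proof}
By Proposition \ref{propNoncpt}, the Levi decomposition has the form $G=K\ltimes R$, with $K$ compact, semisimple and simply connected. The radical $R$ is diffeomorphic to a Euclidean space and has no non-trivial compact subgroup. We must show that $K$ is trivial.

By Auslander's theorem \cite[Thm.~8.24]{Ra}, the closure of the image of $\Gamma$ in $G/R\cong K$ has solvable identity component. This closure is compact, so a finite index subgroup of $\Gamma$ is a discrete subgroup of a connected solvable Lie group, and hence is polycyclic \cite[Ch.~III]{Ra}. Moreover $\tilde X=G$ is homotopy equivalent to $K$. By Proposition \ref{propPoly}, after shrinking $\Gamma$ we may assume that $\Gamma\cong\Z^{2q}$ and that the Albanese map is surjective. It then lifts to a proper surjective holomorphic map $\tilde a\colon G\to\C^q$. Since $\Gamma\backslash G/K$ is a closed aspherical manifold with fundamental group $\Z^{2q}$, we have $\dim R=2q$.

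Let $Z$ be a connected component of a regular fibre of $\tilde a$. It is a compact complex submanifold of $G$ with trivial normal bundle, and its real dimension is $\dim K$. For $g\in G$, the translate $gZ$ is again a compact connected complex submanifold, so $\tilde a$ is constant on it. Consequently $gZ=Z$ whenever $gZ$ meets $Z$. The stabilizer $K'$ of $Z$ thus acts simply transitively on $Z$. It is a compact subgroup of $G$ of dimension $\dim K$, and it meets $R$ trivially, so it maps isomorphically onto $G/R$. We conclude that $Z\cong K$ is simply connected.

By adjunction and Lemma \ref{lemSym}, the canonical bundle of $Z$ is flat, hence holomorphically trivial. As $K'$ acts transitively by biholomorphisms, there are holomorphic vector fields on $Z$ forming a basis of the tangent space at one point. Their wedge product is a non-zero holomorphic section of a trivial line bundle, so it vanishes nowhere, and $Z$ is complex parallelizable. By Wang's theorem \cite{Wa}, $Z$ is the quotient of a connected complex Lie group by a discrete subgroup. Being simply connected, it is itself a compact complex Lie group. So it is a simply connected torus, that is, a point.
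\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLie}]
The implications (iii)$\Rightarrow$(ii)$\Rightarrow$(i) are clear. Assume (i). Replacing $G$ by its universal cover and $\Gamma$ by its preimage, we may suppose that $G$ is simply connected. By Proposition \ref{propCpt}, $G$ is solvable. Then $X$ is aspherical with polycyclic fundamental group, and (iii) follows from Theorem \ref{thmAsph}.
\end{proof}

\section{Compact non-K\"ahler examples}\label{secEx}

In this section we prove Theorem \ref{thmEx}. We first give a gluing criterion, Proposition \ref{propGlue}, and then build the manifold to which it applies. Cutting off $\del\delbar$-potentials of powers of K\"ahler forms is a known way of producing balanced metrics, see for instance \cite{FLY}. Since the Hodge-Riemann condition is not convex, we do it so that the resulting forms stay, at each point, close to the powers of a single positive $(1,1)$-form.

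\begin{proposition}\label{propGlue}
Let $X$ be a compact complex manifold of dimension $n\ge4$, and let $Z_1,Z_2\subset X$ be disjoint compact sets. Suppose that there are closed real $(1,1)$-forms $\eta,\theta$ on $X$ such that:
\begin{enumerate}[label=(\alph*)]
\item\label{g1} $\eta$ is semi-positive, and positive definite outside $Z_1\cup Z_2$;
\item\label{g2} $\theta$ is positive definite on a neighbourhood $U_2$ of $Z_2$;
\item\label{g3} some neighbourhood $U$ of $Z_1$ has a K\"ahler form $\kappa$, and the forms $\eta$, $\theta^2$, $\kappa^2$ are $\del\delbar$-exact on $U$.
\end{enumerate}
Then $X$ is Hodge-Riemann balanced.
\end{proposition}

\begin{proof}
We may take $U$ and $U_2$ open and disjoint. Let $k\in\{n-2,n-1\}$ and $1\le j\le k$. There are real $(k-1,k-1)$-forms $\psi_{k,j}$ on $U$ with
$$
\eta^{k-j}\wedge(\kappa^j-\theta^j)=i\del\delbar\psi_{k,j}.
$$
For $j<k$ this holds because $\eta$ is $\del\delbar$-exact. For $j=k$ it holds because $\kappa^2$ and $\theta^2$ are $\del\delbar$-exact and $k\ge2$; this is where $n\ge4$ is needed.

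Choose a smooth function $\lambda$ with compact support in $U$, equal to $1$ on an open set $U_1\supset Z_1$. For $\varepsilon>0$, define closed real $(k,k)$-forms on $X$ by
\begin{equation}\label{Theta}
\Theta_k=(\eta+\varepsilon\theta)^k+\sum_{j=1}^k\binom kj\varepsilon^j\,i\del\delbar(\lambda\psi_{k,j}).
\end{equation}
On $U_1$ we have $\Theta_k=(\eta+\varepsilon\kappa)^k$, and on $U_2$ we have $\Theta_k=(\eta+\varepsilon\theta)^k$. In both cases the form in brackets is positive definite. So $(\Theta_{n-2},\Theta_{n-1})$ is admissible on $U_1\cup U_2$, for every $\varepsilon>0$.

On the compact set $X\setminus(U_1\cup U_2)$ the form $\eta$ is positive definite, and $\Theta_k\to\eta^k$ uniformly as $\varepsilon\to0$. By Lemma \ref{lemOpen}, the pair is admissible there too when $\varepsilon$ is small. The same lemma then gives a Hodge-Riemann balanced structure with $\Omega=\Theta_{n-2}$ and $\Phi=\Theta_{n-1}$.
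\end{proof}

We now construct $X$. Let $M$ be a compact K\"ahler manifold of dimension $n\ge4$, and let $M'$ be its blow-up at $p$, with exceptional divisor $H\cong\PP^{n-1}$. In $H$, choose a smooth quadric hypersurface $B$ and a line $A$ meeting $B$ transversally at two points $p_1,p_2$. Let $Y\to M'$ be the blow-up of the ideal of the reduced subspace $A\cup B$. (For the analogous placement of Hironaka's construction over a point in dimension three, see \cite[\S7.1]{Al}.) Consider also the cone
$$
\mathcal C=\{\xi\in\C^{2\times(n-1)}:\operatorname{rank}\xi\le1\},
$$
which has dimension $n$, is locally irreducible, and is smooth outside the origin.

\begin{lemma}\label{lemLocal}
The space $Y$ has exactly two singular points $o_1,o_2$, lying over $p_1,p_2$. Near each of them, $Y$ is isomorphic to a neighbourhood of the origin in $\mathcal C$. Under this isomorphism, the closure of the preimage of $A\setminus B$ is the set of matrices with vanishing first row, and that of $B\setminus A$ is the set of matrices with vanishing last column.
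\end{lemma}

\begin{proof}
Away from $p_1,p_2$ the centre of the blow-up is smooth. Near either point, choose coordinates $(x_1,\dots,x_{n-2},y,z)$ with
$$
H=\{z=0\},\qquad A=\{x=z=0\},\qquad B=\{y=z=0\}.
$$
The ideal of $A\cup B$ is $(z,yx_1,\dots,yx_{n-2})$. So $Y$ is locally the closure of the graph of $[z:yx_1:\dots:yx_{n-2}]$. In homogeneous coordinates $[w_0:\dots:w_{n-2}]$, this graph satisfies
\begin{equation}\label{eqY}
x_jw_l=x_lw_j,\qquad zw_j=yx_jw_0,\qquad 1\le j,l\le n-2.
\end{equation}
In a chart $w_j=1$ with $j\ge1$, these equations define a smooth $n$-fold, with coordinates $x_j$, $y$ and $w_l$, $l\ne j$. In the chart $w_0=1$, they say that
$$
\xi=\begin{pmatrix}x_1&\cdots&x_{n-2}&z\\ w_1&\cdots&w_{n-2}&y\end{pmatrix}
$$
has rank at most one. In every chart the part lying over $A\cup B$ has dimension $n-1$, so the graph is dense, and \eqref{eqY} defines $Y$. The remaining claims can be read off from the matrix $\xi$.
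\end{proof}

The cone $\mathcal C$ has two small resolutions,
\begin{align*}
\mathcal C^+&=\{(l,\xi)\in\PP^1\times\mathcal C:\text{the columns of }\xi\text{ lie in }l\},\\
\mathcal C^-&=\{(l,\xi)\in\PP^{n-2}\times\mathcal C:\text{the rows of }\xi\text{ lie in }l\}.
\end{align*}
They are the total spaces of $\OO(-1)^{\oplus(n-1)}$ on $\PP^1$ and of $\OO(-1)^{\oplus2}$ on $\PP^{n-2}$; we denote the bundle projections by $\pi_\pm$. Define $X$ by resolving $o_1$ with $\mathcal C^+$ and $o_2$ with $\mathcal C^-$. It is a compact complex manifold. The map $X\to Y$ contracts a curve $C\cong\PP^1$ to $o_1$ and a submanifold $P\cong\PP^{n-2}$ to $o_2$, and it is biholomorphic elsewhere. Since $A\cup B\subset H$, the modification $X\to M$ is biholomorphic over $M\setminus\{p\}$.

Let $E_A,E_B\subset X$ be the closures of the preimages of $A\setminus B$ and $B\setminus A$. They are irreducible divisors, and Lemma \ref{lemLocal} describes them near $C$ and $P$. In $\mathcal C^+$, the divisor $E_A$ is a fibre of $\pi_+$, and $E_B$ is cut out by the last column, which is a section of $\pi_+^*\OO(-1)$. In $\mathcal C^-$, the divisor $E_A$ is cut out by the first row, which is a section of $\pi_-^*\OO(-1)$, and $E_B$ is the preimage of a hyperplane. Therefore
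\begin{equation}\label{bundles}
\begin{aligned}
\OO(E_A)&\cong\pi_+^*\OO(1),&\OO(E_B)&\cong\pi_+^*\OO(-1)&&\text{near }C,\\
\OO(E_A)&\cong\pi_-^*\OO(-1),\quad&\OO(E_B)&\cong\pi_-^*\OO(1)&&\text{near }P.
\end{aligned}
\end{equation}

\begin{lemma}\label{lemNonK}
If $\ell\subset P$ is a line, then $C+\ell$ is zero in $H_2(X,\R)$. In particular, $X$ is not K\"ahler.
\end{lemma}

\begin{proof}
Let $W=M'\setminus(A\cup B)$, which is also an open subset of $X$. As $A\cup B$ has complex codimension two, restriction gives $H^2(M',\R)\cong H^2(W,\R)$. The fibres of $X\to M'$ over $p_1,p_2$ have dimension $n-2$, so $E_A$ and $E_B$ are the only divisors in $X\setminus W$. Their classes therefore span the kernel of $H^2(X,\R)\to H^2(W,\R)$.

It follows that $H^2(X,\R)$ is spanned by $[E_A]$, $[E_B]$ and classes pulled back from $M'$. The latter vanish on $C$ and on $\ell$, which are mapped to points. By \eqref{bundles}, $E_A\cdot(C+\ell)=E_B\cdot(C+\ell)=0$. So every closed $2$-form integrates to zero over $C+\ell$, which is impossible for a K\"ahler form.
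\end{proof}

\begin{proof}[Proof of Theorem \ref{thmEx}]
By Lemma \ref{lemNonK}, it only remains to check the hypotheses of Proposition \ref{propGlue}, with $Z_1=C$ and $Z_2=P$.

The blow-up of a compact K\"ahler manifold along a coherent ideal is a K\"ahler space \cite[II.1.3]{Va}. That is, the regular part of $Y$ has a K\"ahler form which, near each point of $Y$, is the restriction of $i\del\delbar u$ for a smooth strictly plurisubharmonic function $u$ on a local embedding. Its pull-back to $X$ is a smooth closed form $\eta$ which satisfies \ref{g1} and is $\del\delbar$-exact near $C$.

Let $\sigma_\pm$ be the pull-back under $\pi_\pm$ of the curvature form of the Fubini-Study metric on $\OO(1)$. The form $\sigma_\pm+i\del\delbar|\xi|^2$ is K\"ahler on $\mathcal C^\pm$, being the restriction of a product metric. By \eqref{bundles} and a partition of unity, $\OO(E_B)$ has a Hermitian metric whose curvature form $\theta$ satisfies
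$$
\theta=-\sigma_+\ \text{ near }C,\qquad\theta=\sigma_-+i\del\delbar|\xi|^2\ \text{ near }P.
$$
This gives \ref{g2}. Near $C$, put $\kappa=\sigma_++i\del\delbar|\xi|^2$. Since $\sigma_+$ is pulled back from a curve, $\sigma_+^2=0$. Hence, near $C$,
$$
\theta^2=0,\qquad\kappa^2=i\del\delbar\Big(|\xi|^2\big(2\sigma_++i\del\delbar|\xi|^2\big)\Big),
$$
and \ref{g3} holds.
\end{proof}

\begin{remark}
The powers of a positive definite $(1,1)$-form lie in the interior of the cone of strongly positive forms. So the form $\Omega$ given by \eqref{Theta} is strongly positive for small $\varepsilon$, and the Sampson-Siu theorem of \cite[Thm.~4.1]{CW} also applies to $X$. For $M=\PP^n$, the manifold $X$ is simply connected and Moishezon. In general $\pi_1(X)\cong\pi_1(M)$, so every K\"ahler group is the fundamental group of a compact non-K\"ahler Hodge-Riemann balanced manifold.
\end{remark}

\begin{remark}
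All the examples in Theorem \ref{thmEx} are bimeromorphic to K\"ahler manifolds. We do not know whether this must be the case for every compact Hodge-Riemann balanced manifold.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Al} L. Alessandrini, \textit{Proper modifications of generalized $p$-K\"ahler manifolds}, arXiv:1503.08603.

\bibitem{AB91} L. Alessandrini, G. Bassanelli, \textit{Compact $p$-K\"ahler manifolds}, Geom. Dedicata \textbf{38} (1991).

\bibitem{AB92} L. Alessandrini, G. Bassanelli, \textit{Positive $\del\delbar$-closed currents and non-K\"ahler geometry}, J. Geom. Anal. \textbf{2} (1992).

\bibitem{Ar} D. Arapura, \textit{K\"ahler solvmanifolds}, Int. Math. Res. Not. (2004).

\bibitem{AN} D. Arapura, M. Nori, \textit{Solvable fundamental groups of algebraic varieties and K\"ahler manifolds}, Compositio Math. \textbf{116} (1999).

\bibitem{BC} O. Baues, V. Cort\'es, \textit{Aspherical K\"ahler manifolds with solvable fundamental group}, Geom. Dedicata \textbf{122} (2006).

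\bibitem{Be} F. A. Belgun, \textit{On the metric structure of non-K\"ahler complex surfaces}, Math. Ann. \textbf{317} (2000).

\bibitem{CT} J. A. Carlson, D. Toledo, \textit{Harmonic mappings of K\"ahler manifolds to locally symmetric spaces}, Publ. Math. IH\'ES \textbf{69} (1989).

\bibitem{CW} X. Chen, R. A. Wentworth, \textit{The nonabelian Hodge correspondence for balanced Hermitian metrics of Hodge-Riemann type}, Math. Res. Lett. \textbf{31} (2024); arXiv:2106.09133.

\bibitem{Co} K. Corlette, \textit{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988).

\bibitem{FG} A. Fino, G. Grantcharov, \textit{Properties of manifolds with skew-symmetric torsion and special holonomy}, Adv. Math. \textbf{189} (2004).

\bibitem{FGM} A. Fino, G. Grantcharov, A. Mainenti, \textit{$p$-K\"ahler structures on fibrations and reductive Lie groups}, arXiv:2601.21849.

\bibitem{FM} A. Fino, A. Mainenti, \textit{On the existence of balanced metrics of Hodge-Riemann type}, arXiv:2408.14377.

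\bibitem{FLY} J. Fu, J. Li, S.-T. Yau, \textit{Balanced metrics on non-K\"ahler Calabi-Yau threefolds}, J. Differential Geom. \textbf{90} (2012).

\bibitem{Ha} K. Hasegawa, \textit{A note on compact solvmanifolds with K\"ahler structures}, Osaka J. Math. \textbf{43} (2006).

\bibitem{Hi} H. Hironaka, \textit{On the theory of birational blowing-up}, Ph.D. thesis, Harvard University, 1960.

\bibitem{Ka} H. Kasuya, \textit{Flat bundles and hyper-Hodge decomposition on solvmanifolds}, Int. Math. Res. Not. (2015).

\bibitem{MM} A. Mainenti, A. Moroianu, \textit{Special structures on almost abelian solvmanifolds}, arXiv:2606.09583.

\bibitem{Mi} M. L. Michelsohn, \textit{On the existence of special metrics in complex geometry}, Acta Math. \textbf{149} (1982).

\bibitem{Ra} M. S. Raghunathan, \textit{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Se} D. Segal, \textit{Polycyclic groups}, Cambridge University Press, 1983.

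\bibitem{Si} C. T. Simpson, \textit{Higgs bundles and local systems}, Publ. Math. IH\'ES \textbf{75} (1992).

\bibitem{Va} J. Varouchas, \textit{K\"ahler spaces and proper open morphisms}, Math. Ann. \textbf{283} (1989).

\bibitem{Wa} H.-C. Wang, \textit{Complex parallisable manifolds}, Proc. Amer. Math. Soc. \textbf{5} (1954).

\end{thebibliography}

\end{document}
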